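\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\claim}[2]{\medskip\noindent\textit{Claim #1. #2}\medskip}

\begin{document}

\title{Ulam's method fails for uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Ulam's finite Markov chain approximation need not converge to the SRB measure of a uniformly hyperbolic attractor. It fails on the uniform dyadic grids for an explicit real analytic solenoid. It also fails, on suitable partitions of bounded geometry, for every $C^2$ Anosov diffeomorphism of the two-torus without an absolutely continuous invariant measure.
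\end{abstract}

\subjclass[2020]{37M25, 37D20, 37C30, 37C40}
\keywords{Ulam's conjecture, SRB measure, transfer operator, Anosov diffeomorphism, discontinuous observables}

\maketitle

\section{Introduction}

The long term statistics of a chaotic system are described by its physical measure, which is rarely known in closed form. A standard way to compute it was proposed by Ulam~\cite{Ulam}. One cuts the phase space into small cells, records the proportion of each cell which is sent to each other cell, and takes the stationary vector of the resulting stochastic matrix. Ulam conjectured that, for an interval map with an invariant density, this procedure converges as the cells shrink. Li~\cite{Li} proved it for piecewise expanding maps with slope greater than two. Later work includes that of Ding \& Zhou~\cite{DZ} in higher dimension, Blank \& Keller~\cite{BK} on maps with smaller slope, and Murray~\cite{Murray} on maps with a neutral fixed point. Without expansion the scheme can fail: Blank~\cite{Blank} gave an example among discontinuous interval maps.

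For a uniformly hyperbolic attractor the conjecture takes the following form: do the Ulam approximations converge weakly to the SRB measure? The method is routinely used in this setting, but the convergence theorems either restrict the partition or change the scheme. Froyland~\cite{Froyland} proved convergence for Anosov maps of surfaces when the cells form a Markov partition. Dellnitz \& Junge~\cite{DJ} add noise and refine the cells before removing it, so that stochastic stability applies (see Kifer~\cite{Kifer} and Young~\cite{Young}). Blank, Keller \& Liverani~\cite{BKL} treat a smoothed scheme, and Crimmins \& Froyland~\cite{CF} use Fourier approximations. To our knowledge the question has remained open for the unmodified scheme, both for uniform grids and for general partitions into well shaped cells.

We show that \emph{the answer is negative in both cases, even for real analytic diffeomorphisms.}

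The idea comes from the work of Butterley \& Smania~\cite{BS} on the essential spectrum of the transfer operator $L$ of an expanding interval map. Following a construction of Collet \& Isola~\cite{CI}, they take $\psi$ with $L\psi=0$, note that the functions $\psi\circ T^\ell$ are orthogonal, and obtain eigenfunctions $\sum_\ell z^\ell\psi\circ T^\ell$. By choosing $\psi$ discontinuous, for instance a step function, they turn this into an obstruction for a whole class of Banach spaces.

Ulam's scheme is built from step functions, and it meets a related obstruction. We take the series at $z=1$, for a step function $\psi$ whose translates under the dynamics are almost orthogonal, and we stop it when its terms reach the size of the cells. The truncated sum is constant on cells. Telescoping then shows that the Ulam average of $\psi$ equals the Ulam average of the first omitted terms. These oscillate inside the cells, so their mean over a cell depends on its shape and is of order one. If neighbouring cells carried almost the same mass, these contributions would cancel. An entropy identity shows that for a dissipative map they do not carry the same mass.

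Theorem~\ref{A} gives an explicit attractor for which the method fails on uniform grids, and identifies the wrong limits. Theorem~\ref{B} shows that every Anosov diffeomorphism of $\T^2$ without an absolutely continuous invariant measure has bad partitions of bounded geometry.

\subsection{Ulam's scheme}
Let $m$ be the Lebesgue measure and let $T$ be a diffeomorphism onto its image. Put $J=|\det DT|$ and $Lf=(f/J)\circ T^{-1}$. Let $\cP$ be a finite family of closed cells, with disjoint interiors and null boundaries, whose union is mapped into itself. The \emph{Ulam matrix} is
$$P(Q,Q')=\frac{m(Q\cap T^{-1}Q')}{m(Q)},\qquad Q,Q'\in\cP.$$
A probability vector $p$ with $pP=p$ defines an \emph{Ulam measure} $\mu_\cP=f\,m$, where $f=p_Q/m(Q)$ on $Q$. Stationarity says that on each cell $f$ is the mean value of $Lf$. Equivalently,
\begin{equation}\label{stat}
\int\phi\circ T\,d\mu_\cP=\int\phi\,d\mu_\cP\quad\text{for every $\phi$ which is constant on each cell.}
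\end{equation}

\begin{rem}\label{inv}
Approximating continuous functions by step functions in \eqref{stat}, we see that every weak limit of Ulam measures, as the diameters of the cells tend to zero, is $T$-invariant. The question is which invariant measure is selected.
\end{rem}

\section{Main results}

\subsection{Uniform grids}
Near the diagonal of $\T^2=\R^2/\Z^2$ we use coordinates $u\in\R/\Z$ and $|v|<1/4$, defined by
$$x_1=u+v,\qquad x_2=u-v.$$
Identify $\R^2$ with $\mathbb C$ and let
$$U=\{(x_1,x_2,\zeta)\in\T^2\times\R^2:\ |v|\le 1/5,\ \zeta\in[-1,1]^2\}.$$
For $0<\lambda\le 1/64$ define
\begin{equation}\label{sol}
T(u,v,\zeta)=\big(4u,\ \lambda v,\ \lambda\zeta+\tfrac12e^{2\pi iu}\big).
\end{equation}
This is a real analytic embedding of $U$ into its interior. Its attractor $\Lambda$ is a Smale--Williams solenoid contained in $\{v=0\}$. It is uniformly hyperbolic and mixing, and its SRB measure $\mu$ is the invariant measure whose $u$-marginal is Lebesgue.

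\begin{mainthm}\label{A}
Suppose that
\begin{itemize}
\item[-] $T$ is the map \eqref{sol}, with $0<\lambda\le1/64$.
\item[-] $\cP_N$ consists of the cubes of the standard grid of side $1/N$, in the coordinates $(x_1,x_2,\zeta)$, which are contained in $U$.
\end{itemize}
Then for large $N$ there is a unique Ulam measure $\mu_N$, and there are ergodic measures $\nu_0,\nu_1$ on $\Lambda$ such that
$$\mu_{2^{2n}}\to\nu_0,\qquad \mu_{2^{2n+1}}\to\nu_1,\qquad \mu_{2n+1}\to\mu$$
weakly as $n\to\infty$. The measures $\nu_0,\nu_1,\mu$ are mutually singular. Moreover
$$\int\cos(2\pi x_1)\,d\nu_0<-\frac15,\qquad \int\cos(4\pi x_1)\,d\nu_1<-\frac15,$$
whereas both integrals vanish for $\mu$.
\end{mainthm}

\begin{rem}
The variable $\zeta$ serves only to make $T$ injective. The failure already occurs for the planar map $(u,v)\mapsto(4u,\lambda v)$. This describes two symmetrically coupled copies of $x\mapsto4x \bmod 1$ near the synchronised state $x_1=x_2$.
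\end{rem}

\subsection{Regular partitions}
Theorem~\ref{A} uses an arithmetic resonance between the map and the grid. If the cells may be adapted to the map, no such coincidence is needed.

A sequence $\cP_n$ of partitions of $\T^2$ will be called \emph{regular} if there is $C$ such that every cell of $\cP_n$ is the image of $[0,1/n]^2$ under a $C^1$ diffeomorphism $\Phi$ with $\|D\Phi\|\le C$ and $\|D\Phi^{-1}\|\le C$. Thus the cells are curvilinear quadrilaterals of comparable size, with angles bounded away from $0$ and $\pi$.

\begin{mainthm}\label{B}
Suppose that
\begin{itemize}
\item[-] $T$ is a $C^2$ Anosov diffeomorphism of $\T^2$, with SRB measure $\mu$.
\item[-] $T$ has no invariant probability absolutely continuous with respect to $m$.
\end{itemize}
Then there is a regular sequence of partitions $\cP_n$, each with a unique Ulam measure $\mu_n$, such that no subsequence of $\mu_n$ converges weakly to $\mu$.
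\end{mainthm}

\begin{rem}
The second assumption holds on an open and dense set of Anosov diffeomorphisms \cite[Chapter 4]{Bowen}. In particular it holds for real analytic maps arbitrarily close to the cat map. It cannot simply be dropped: if $T$ preserves $m$, then $m$ is an Ulam measure for every partition.
\end{rem}

\begin{rem}
The cells are obtained from rectangles bounded by stable and unstable segments by a deformation of the unstable sides, whose size $\tau>0$ can be as small as we wish. This should be compared with the convergence for Markov partitions in \cite{Froyland}. If $T$ preserves the orientation of the unstable foliation, the cells can be taken to be trapezoids in a fixed finite family of $C^1$ charts.
\end{rem}

\begin{rem}
We do not decide whether the method converges for every Anosov diffeomorphism of $\T^2$ on the uniform square grids. Nor do our results concern Ulam's original formulation, for interval maps with an invariant density.
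\end{rem}

\section{Preliminaries}

\subsection{Entropy production}
The following lemma says that a dissipative Ulam density is far from invariant in $L^1$. The identity \eqref{ent} in its proof is a coarse grained form of Ruelle's formula for entropy production~\cite{Ruelle}.

\begin{lemma}\label{entropy}
Let $T$ be a $C^1$ diffeomorphism of $\T^2$ and let $\cP_n$ be a regular sequence of partitions, with Ulam measures $\mu_n=f_n\,m$. There is $C$, depending only on $T$ and the regularity constant, such that for every $n$ and every $M>1$
$$-\int\log J\,d\mu_n\le(1+\log M)\,\|Lf_n-f_n\|_{L^1}+\frac CM.$$
\end{lemma}

\begin{proof}
Write $f=f_n$ and $\rho=Lf$. Cells where $f=0$ can be ignored, since $\rho=0$ there too. Changing variables gives $\int\rho\log\rho\,dm=\int f\log(f/J)\,dm$. Since $f$ is the mean of $\rho$ on each cell, $\int\rho\log f\,dm=\int f\log f\,dm$. Hence
\begin{equation}\label{ent}
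-\int\log J\,d\mu_n=\int\Big(\rho\log\frac\rho f-\rho+f\Big)dm.
\end{equation}
For a cell $Q$ put $a_Q=\int_Q|\rho-f|\,dm$ and $b_Q=m(Q)\operatorname{ess\,sup}_Q\rho$. Then $a_Q\le2p_Q$ and $b_Q\ge p_Q$. The cells have comparable areas, and the image and the preimage of a cell meet boundedly many cells. So $\sum_Qb_Q\le C$.

For $y\ge0$ we have $y\log y-y+1\le|y-1|(1+\log^+y)$ and $\log^+ y\le\log M+y/M$. The contribution of $Q$ to \eqref{ent} is therefore at most
$$a_Q\Big(1+\log\frac{b_Q}{p_Q}\Big)\le a_Q(1+\log M)+\frac{2b_Q}{M}.$$
Summing over $Q$ proves the lemma.
\end{proof}

\subsection{Markov partitions}
Let $T$ be a $C^2$ Anosov diffeomorphism of $\T^2$. It is conjugate to a linear automorphism~\cite{Manning}. So it is mixing, and it has Markov partitions $\{R_a\}$ into small rectangles, each bounded by two stable and two unstable segments~\cite{AW}. For an admissible word $\omega=a_0\dots a_k$, let $[\omega]$ be the closure of $\bigcap_jT^{-j}(\operatorname{int}R_{a_j})$. We write $|\omega|$ for the length of $\omega$. The words obtained by deleting its first and its last letter are $\sigma\omega$ and $\omega^-$. All words below are admissible. We shall use the following classical facts.

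\begin{prop}\label{markov}
We have $\mu(\partial R_a)=0$, and there are $C^1$ charts $(u,s)\colon R_a\to I_a\times[0,1]$, with $I_a$ a compact interval, and constants $C$ and $\theta<1$, with the following properties.
\begin{itemize}
\item[i.] Horizontal segments are unstable and vertical segments are stable. Each $[\omega]$ is a product $I_\omega\times[0,1]$, with $|I_\omega|=\mu[\omega]$. It is tiled by the sets $T[a\omega]$, each of which is the product of $I_\omega$ and an interval.
\item[ii.] $C^{-1}\mu[\omega]\mu[\omega']\le\mu[\omega\omega']\le C\mu[\omega]\mu[\omega']$, and $\mu[\omega]\le C\theta^{|\omega|}$.
\item[iii.] If $\omega$ and $\omega'$ have the same last $K\geq1$ letters, then
$$\Big|\frac{\mu[\omega b]}{\mu[\omega]}-\frac{\mu[\omega'b]}{\mu[\omega']}\Big|\le C\theta^K$$
for every letter $b$ which may follow them.
\item[iv.] If $T$ has no absolutely continuous invariant probability, then $\int\log J\,d\mu<0$.
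\end{itemize}
\end{prop}

The charts exist because both invariant foliations are $C^1$ in dimension two~\cite{HP}. The projection of $\mu|_{R_a}$ along stable leaves has a positive continuous density, and we take $u$ to be its distribution function. Properties ii.\ and iii.\ hold because $\mu$ is the Gibbs measure of a H\"older potential \cite[Chapters 1 and 4]{Bowen}.

For iv., let $\chi^u$ and $-\chi^s$ be the Lyapunov exponents of $\mu$. Then $\chi^u=h(\mu)\le\chi^s$, and $\int\log J\,d\mu=\chi^u-\chi^s$. In case of equality $\mu$ is also the SRB measure of $T^{-1}$. Then $\log J$ is a coboundary, and $T$ has an invariant density by \cite[Theorem 4.14]{Bowen}.

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
For large $N$ the cubes of $\cP_N$ cover $T(U)$, so the Ulam matrix is stochastic. The cubes are products, and $(u,v)\mapsto(4u,\lambda v)$ is a factor of $T$. So the Ulam chain projects to the Ulam chain of this planar map on the squares of side $1/N$.

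The system $T|_\Lambda$ is the natural extension of $u\mapsto4u$. Hence an invariant measure is determined by its $u$-marginal, and it is ergodic if the marginal is. By Remark~\ref{inv} it suffices to find the limits of the $u$-marginals of $\mu_N$.

\claim{A}{Both chains have a unique stationary vector.}

Let $X$ be the union of the cubes in a recurrent class. Then $X$ is closed, has positive volume, and $T(X)\subset X$. Almost every orbit equidistributes with respect to $\mu$, whose support is $\Lambda$. So $\Lambda\subset X$. The attractor contains the curve
$$x_1=x_2=u,\qquad \zeta=\tfrac12\sum_{j\ge0}\lambda^je^{2\pi iu/4^{j+1}},\qquad u\in\R.$$
All four coordinates of this curve are nonconstant analytic functions of $u$. So $\Lambda$ meets the interior of some cube, and this cube belongs to every recurrent class. Thus there is only one such class. Every stationary vector of the planar chain lifts to one of the full chain, by taking Ces\`aro averages of any lift. This proves the claim.

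We now rescale $(u,v)$ by the factor $N$. The squares become the diamonds with centres $(k/2,r/2)$, where $k\in\Z/2N\Z$, $r\in\Z$ and $k+r$ is odd. Each is a translate of $\{|y|+|y'|\le1/2\}$. One step of the planar chain goes from $(k_{t-1},r_{t-1})$ to the diamond $(k_t,r_t)$ which contains
\begin{equation}\label{step}
\big(2k_{t-1}+4Z_t,\ \lambda(r_{t-1}/2+Z_t')\big).
\end{equation}
Here the $(Z_t,Z_t')$ are independent and uniform in $\{|y|+|y'|\le1/2\}$. It follows that $|r_t|\le1+\lambda(|r_{t-1}|+1)$. Hence $|r_t|\le1$ in the stationary regime, which we assume from now on.

\claim{B}{We have $k_t=4k_{t-1}+\xi_t \bmod 2N$, where $(\xi_t)$ is a bounded, integer valued, stationary ergodic process whose law does not depend on $N$. There are independent variables $\xi^0_t$ such that
$$\E|\xi_t-\xi_t^0|\le2\lambda,\qquad \E\,e^{i\vartheta\xi_t^0}=\cos^3\vartheta.$$}

Integer translations of the first coordinate preserve the tiling by diamonds. So \eqref{step} gives the stated recursion, with $(\xi_t,r_t)$ a function of $(r_{t-1},Z_t,Z'_t)$ which does not involve $N$.

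Put $\xi_t^0=2\lfloor4Z_t\rfloor+1$. The second coordinate in \eqref{step} has modulus at most $\lambda$. So if $\operatorname{dist}(4Z_t,\Z)>\lambda$, then $r_t=0$ and $\xi_t=\xi_t^0$. In every case $|\xi_t-\xi_t^0|\le1$.

The variable $4Z_t$ has density $(2-|y|)/4$ on $[-2,2]$, and it is uniform modulo $1$. Therefore $\operatorname{dist}(4Z_t,\Z)\le\lambda$ has probability $2\lambda$. Also $\xi_t^0$ takes each of the values $\pm1$ with probability $3/8$, and each of $\pm3$ with probability $1/8$. Its characteristic function is $\frac34\cos\vartheta+\frac14\cos3\vartheta=\cos^3\vartheta$.

Finally, $r_t=0$ with probability at least $1-2\lambda$ whatever the past. So the finite Markov chain $(\xi_t,r_t)$ has a unique stationary law, which is ergodic. This proves the claim.

\claim{C}{Let $Y=\sum_{j\ge1}4^{-j}\xi_j$. The $u$-marginal of $\mu_N$ tends to the law of $Y \bmod 1$ along $N=2^{2n+1}$, to the law of $2Y\bmod1$ along $N=2^{2n}$, and to Lebesgue measure along odd $N$.}

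In the original scale the centre of the square is at $u=k_t/2N$. If $2N$ divides $4^M$, then $M$ steps of the recursion give
$$\frac{k_M}{2N}=\frac{4^M}{2N}\sum_{j=1}^M4^{-j}\xi_j\pmod1.$$
Take $M=n+1$. The factor in front is $1$ for $N=2^{2n+1}$ and $2$ for $N=2^{2n}$. This gives the first two limits.

If $N$ is odd, a diamond is determined by $r$ and $k\bmod N$, and multiplication by $4$ is a bijection of $\Z/N\Z$. So the product of the stationary law of $r$ and the uniform law on $\Z/N\Z$ is stationary. By Claim A it is the only stationary vector, and the third limit follows.

\claim{D}{We have $\E\cos(4\pi Y)<-1/5$ and $|\E\cos(2\pi Y)|<1/5$.}

Let $Y^0=\sum_{j\ge1}4^{-j}\xi_j^0$. By Claim B we have $\E|Y-Y^0|\le2\lambda/3\le1/96$, and
$$\E\cos(2\pi Y^0)=\prod_{j\ge1}\cos^3\frac{2\pi}{4^j}=0,\qquad \E\cos(4\pi Y^0)=-\prod_{j\ge1}\cos^3\frac{\pi}{4^j}.$$
Using $\cos y\ge1-y^2/2$ for the factors with $j\ge2$, we get
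$$\prod_{j\ge1}\cos^3\frac\pi{4^j}\ge\Big(\frac1{\sqrt2}\Big(1-\frac{\pi^2}{480}\Big)\Big)^3>0.332.$$
Replacing $Y^0$ by $Y$ changes the two expectations by at most $\pi/48$ and $\pi/24<0.131$ respectively. The claim follows.

\medskip
The laws of $2Y$ and $Y$ modulo $1$ are invariant and ergodic for $u\mapsto4u$, since they are factors of the process $(\xi_t)$. Let $\nu_0$ and $\nu_1$ be their lifts to $\Lambda$. As $x_1=u$ on $\Lambda$, Claim D gives the two inequalities of the theorem. It also shows that $\nu_0$, $\nu_1$ and $\mu$ are distinct. Being ergodic, they are mutually singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $\tau\in(0,1/4]$ and let $n$ be large. The constants $c,C>0$ may change from line to line. They depend only on $T$ and on the charts of Proposition~\ref{markov}.

Let $\cW$ be the set of words $w$ with $\mu[w]\le1/n<\mu[w^-]$. We call the sets $[w]$, $w\in\cW$, \emph{columns}. They partition $\T^2$, and $c/n\le|I_w|\le1/n$. The lengths $|w|$ tend to infinity uniformly with $n$.

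By invariance $\mu[\sigma\omega]\ge\mu[\omega]$ for every word $\omega$. So, for $w\in\cW$, every proper prefix of $\sigma w$ has measure greater than $1/n$. Hence $[\sigma w]$, which contains $T[w]$, is a union of columns. We write $w\to w'$ if $w'\in\cW$ begins with $\sigma w$. We say that $w$ \emph{splits} if $\mu[\sigma w]>1/n$. If $w$ does not split, then $\sigma w\in\cW$. Put
$$\cV(w)=\{\omega:\ \omega\text{ begins with }w\text{ and }\mu[\sigma\omega]>1/n\}.$$
This set is nonempty exactly when $w$ splits, and then it contains $w$. By Proposition~\ref{markov}.ii, every $\omega\in\cV(w)$ satisfies $|\omega|\le|w|+C$ and $|I_\omega|\ge c/n$. In particular $\#\cV(w)\le C$.

For each letter $a$, number the intervals $I_{ab}\subset I_a$ from left to right, and let $\rk(ab)$ be the number of $I_{ab}$. For a word $\omega$ ending in $a$, define the step function
\begin{equation}\label{psiom}
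\psi_\omega(u)=\rk(ab)-\sum_{b'}\rk(ab')\frac{\mu[\omega b']}{\mu[\omega]}\quad\text{for }u\in I_{\omega b},
\end{equation}
and let $\psi_\omega=0$ outside $I_\omega$. Since $|I_{\omega b}|=\mu[\omega b]$, we have $\int\psi_\omega\,du=0$. Set
$$g_w=\sum_{\omega\in\cV(w)}\psi_\omega.$$

\claim{I}{For each $w\in\cW$ there is a $C^1$ function $\gamma_w\colon I_w\to[-1,1]$, with $\int\gamma_w\,du=0$ and $|\gamma_w'|\le Cn$, such that
$$\kappa_w=\frac1{|I_w|}\int_{I_w}\gamma_w\,g_w\,du$$
satisfies $c\le\kappa_w\le C$ if $w$ splits, and $\kappa_w=0$ otherwise.}

If $w$ does not split, then $g_w=0$ and we take $\gamma_w=0$. Suppose that $w$ splits. The functions $\psi_\omega$ are orthogonal. Indeed, if $\omega'$ properly extends $\omega$, then $\psi_\omega$ is constant on $I_{\omega'}$. If neither word extends the other, their supports have disjoint interiors.

Some $\omega\in\cV(w)$ can be followed by two different letters. Otherwise $\mu[\sigma\omega]$ would stay constant along an infinite continuation of $w$, contrary to Proposition~\ref{markov}.ii. For this $\omega$, each interval $I_{\omega b}$ has length at least $c/n$, and the values of $\psi_\omega$ on them differ by at least $1$. By orthogonality,
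$$\int g_w^2\,du\ge\int\psi_\omega^2\,du\ge c|I_w|.$$

The function $g_w$ has mean zero, and its supremum and total variation are at most $C$. Identify the endpoints of $I_w$ and convolve $g_w$ with a smooth probability kernel of width $\eta|I_w|$. This changes $g_w$ by at most $C\eta|I_w|$ in $L^1$. Fix $\eta$ small, independently of $n$ and $w$, and divide the result by the uniform bound for $|g_w|$. This gives $\gamma_w$ and proves the claim.

If $T$ preserves the orientation of the unstable foliation, orient the intervals $I_a$ accordingly. We may then take instead the increasing affine map $\gamma_w$ from $I_w$ onto $[-1,1]$. Indeed each $\psi_\omega$ is now nondecreasing on $I_\omega$. So
$$\int\gamma_w\psi_\omega\,du=\frac1{2|I_\omega|}\iint_{I_\omega^2}\big(\gamma_w(u)-\gamma_w(u')\big)\big(\psi_\omega(u)-\psi_\omega(u')\big)\,du\,du'$$
is nonnegative, and it is at least $c/n$ for the word $\omega$ found above.

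\medskip
We now define the cells. Given numbers $t_{w,i}\in[-1,1]$ for $w\in\cW$ and $0<i<n$, put $t_{w,0}=t_{w,n}=0$. For $1\le i\le n$ let
$$Q_{w,i}=\big\{(u,s):\ u\in I_w,\ \ i-1+\tau t_{w,i-1}\gamma_w(u)\le ns\le i+\tau t_{w,i}\gamma_w(u)\big\}.$$
The height of this cell above $u$ is
\begin{equation}\label{height}
\frac1n\big(1+\tau(t_{w,i}-t_{w,i-1})\gamma_w(u)\big)\in\Big[\frac1{2n},\frac3{2n}\Big].
\end{equation}
Its upper and lower sides have slope at most $C\tau$. So these partitions are regular, with a constant which does not depend on $t=(t_{w,i})$ or on $\tau$. All the cells of a column have the same area $|I_w|/n$ in the chart. Since $T$ is transitive, the Ulam matrix $P_t$ is irreducible, and its stationary vector is unique.

\claim{II}{The numbers $t_{w,i}$ can be chosen so that the stationary vector $p=(p_{w,i})$ satisfies
$$t_{w,i}(p_{w,i}-p_{w,i+1})\ge|p_{w,i}-p_{w,i+1}|-n^{-3}\qquad(w\in\cW,\ 0<i<n).$$}

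Let $\beta(y)=\max\{-1,\min\{y,1\}\}$. The matrix $P_t$ depends continuously on $t$. So the map
$$(t,p)\mapsto(t',pP_t),\qquad t'_{w,i}=\beta\big(n^3(p_{w,i}-p_{w,i+1})\big),$$
is a continuous self-map of the product of a cube and a simplex. By Brouwer's theorem it has a fixed point, which has the required property.

\medskip
Let $\cP_n$ be the partition given by Claim II, and let $\mu_n=f\,m$ be its Ulam measure. Assume, aiming at a contradiction, that $\mu_n\to\mu$ along a subsequence. From now on $n$ belongs to this subsequence, and $o(1)$ refers to $n\to\infty$. Put
$$\Delta(w)=\sum_{0<i<n}|p_{w,i}-p_{w,i+1}|.$$

\claim{III}{For large $n$ we have $\displaystyle\sum_{w\text{ splits}}\Delta(w)\ge c$.}

Write $\rho=Lf$. By Proposition~\ref{markov}.iv and Lemma~\ref{entropy}, with $M$ large and fixed, we have for large $n$
\begin{equation}\label{far}
\|\rho-f\|_{L^1}\ge c.
\end{equation}

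Consider a pair $D=Q_{w',i}\cup Q_{w',i+1}$ of consecutive cells, and put
$$e(D)=\int_D|\rho-f|\,dm+|p_{w',i}-p_{w',i+1}|\le3\mu_n(D).$$
Call $D$ \emph{good} if it lies in one of the sets $T[aw']$ which tile $[w']$. Every other pair meets the closed $\mu$-null set $\bigcup_aT(\partial R_a)$. Since $\mu_n\to\mu$, the sum of $e(D)$ over the pairs which are not good is $o(1)$.

Let $D\subset T[aw']$ be good. As $\mu[aw']\le1/n$, the word $aw'$ begins with some $w\in\cW$, and $w\to w'$. The set $T^{-1}D$ has diameter at most $C/n$ and lies in $[w]$. So the shortest run $Q_{w,j_0},\dots,Q_{w,j_1}$ of consecutive cells which covers it has bounded length. A given cell occurs in the runs of boundedly many pairs.

The function $J$ and the density of $m$ in the charts are uniformly continuous and positive. Hence $J$ is constant on the run up to a factor $1+o(1)$. The $m$-areas of the cells in the run agree up to such a factor, and so do those of the two cells of $D$. On each cell of $D$ the value of $f$ is the mean of $\rho$. Bounding the oscillation of $\rho=(f/J)\circ T^{-1}$ on $D$, we therefore get
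$$e(D)\le C\sum_{j_0\le j<j_1}|p_{w,j}-p_{w,j+1}|+o(1)\sum_{j_0\le j\le j_1}p_{w,j},$$
uniformly in $D$. Summing over all pairs gives
\begin{equation}\label{all}
\|\rho-f\|_{L^1}\le C\sum_{w\in\cW}\Delta(w)+o(1).
\end{equation}
Summing only over the pairs in a given family $\cW'\subset\cW$ of columns gives
\begin{equation}\label{back}
\sum_{w'\in\cW'}\Delta(w')\le C\sum_{\{w:\ w\to w'\text{ for some }w'\in\cW'\}}\Delta(w)+o(1).
\end{equation}

Define the \emph{depth} of $w'$ to be $0$ if $w'$ splits. Otherwise it is the largest $d$ for which there is a chain $w_1\to\dots\to w_d=w'$ of words which do not split. In such a chain $w'=\sigma^{d-1}w_1$, so $c/n\le\mu[w_1]\le C\theta^{d}/n$. Hence the depth is bounded independently of $n$. If $w\to w'$ and $w'$ has depth $d\ge1$, then $w$ has depth less than $d$. Applying \eqref{back} to each positive depth in turn, we obtain
$$\sum_{w\in\cW}\Delta(w)\le C\sum_{w\text{ splits}}\Delta(w)+o(1).$$
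Together with \eqref{far} and \eqref{all}, this proves the claim.

\medskip
It remains to produce an observable which detects the error. Fix $K\ge1$. For each word $\omega b$ with $|\omega|=K$, let $\psi$ be equal on $[\omega b]$ to the value \eqref{psiom} of $\psi_\omega$ on $I_{\omega b}$. This defines a step function $\psi$ on $\T^2$, independent of $n$, with $\int\psi\,d\mu=0$. It is a martingale difference of finite range, in the spirit of Gordin~\cite{Gordin}.

\claim{IV}{We have $\displaystyle\int\psi\,d\mu_n\ge\tau\sum_{w\in\cW}\kappa_w\Delta(w)-C\theta^K-o(1)$, with $C$ independent of $K$.}

For large $n$ every $w\in\cW$ has more than $K+1$ letters. Define the truncated series
$$h(x)=\sum_{\ell=0}^{|w|-K-1}\psi(T^\ell x),\qquad x\in[w],\ w\in\cW.$$
It is the sum of the values of $\psi$ on all subwords of $w$ of length $K+1$. So $h$ is constant on each column, and hence on each cell.

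Let $x=(u,s)\in[w]$ be a point whose orbit avoids the boundaries of the rectangles, and let $Tx\in[w']$. The word $w'$ is obtained by deleting the first letter of $w$ and then appending one letter for each $\omega\in\cV(w)$ with $u\in I_\omega$. The deletion removes the term $\psi(x)$ from $h$. The letter $b$ appended to $\sigma\omega$ adds the value of $\psi$ on the word formed by the last $K$ letters of $\omega$ followed by $b$. By Proposition~\ref{markov}.iii, this value differs from $\psi_\omega(u)$ by at most $C\theta^K$. Thus
$$h(Tx)-h(x)=-\psi(x)+g_w(u)+O(\theta^K).$$
Integrating and using \eqref{stat}, we find
$$\int\psi\,d\mu_n=\sum_{w,i}\frac{p_{w,i}}{m(Q_{w,i})}\int_{Q_{w,i}}g_w\,dm+O(\theta^K).$$

On each cell the density of $m$ in the chart is constant up to a factor $1+o(1)$. By \eqref{height}, and since $\int g_w\,du=0$, the mean of $g_w$ on $Q_{w,i}$ is
$$\tau(t_{w,i}-t_{w,i-1})\kappa_w+o(1),$$
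uniformly in $w$ and $i$. Summation by parts and Claim II give
$$\sum_{i=1}^np_{w,i}(t_{w,i}-t_{w,i-1})=\sum_{0<i<n}t_{w,i}(p_{w,i}-p_{w,i+1})\ge\Delta(w)-n^{-2}.$$
There are at most $Cn$ columns and $0\le\kappa_w\le C$, so the claim follows.

\medskip
Claims I, III and IV give
$$\liminf_n\int\psi\,d\mu_n\ge c\tau-C\theta^K,$$
where $c$ and $C$ do not depend on $K$. Choose $K$ so that the right hand side is positive. The function $\psi$ is bounded and its discontinuities form a $\mu$-null set. So $\mu_n\to\mu$ implies $\int\psi\,d\mu_n\to\int\psi\,d\mu=0$. This contradiction proves the theorem.
\end{proof}

\end{document}
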